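\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[The sharp range for degree one minimizers]{The sharp range of minimality for degree one $W^{s,1/s}$-harmonic maps between circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

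\begin{abstract}
We prove that $\id\colon\S^1\to\S^1$ minimizes the $W^{s,\frac1s}$-energy among degree one maps for every $s\in[\frac18,1)$, and that the M\"obius transforms are the only minimizers. This range is optimal. It includes the endpoint $s=\frac18$, where the second variation degenerates. The result was previously known for $s\ge\frac14$. The proof combines a sharp inequality for maps with mean zero at $s=\frac18$ with a monotonicity principle in $s$ that holds in every degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $s\in(0,1)$ we consider the conformally invariant energy
\[
E_s(u)\coloneqq\iint_{\S^1\times\S^1}\frac{|u(x)-u(y)|^{\frac1s}}{|x-y|^2}\dd x\dd y,\qquad u\colon\S^1\to\S^1\subset\C .
\]
Distances are Euclidean and $\dd x$, $\dd y$ stand for arclength. Maps of finite energy have a degree \cite{BN95}, and we put
\[
\#_s d\coloneqq\inf\big\{E_s(u): u\in W^{s,\frac1s}(\S^1,\S^1),\ \deg u=d\big\}.
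\]
Let $\D$ be the open unit disk and let
\[
\mathcal M\coloneqq\{e^{\ii\lambda}m_b:\lambda\in\R,\ b\in\D\},\qquad m_b(z)\coloneqq\frac{z+b}{1+\overline bz},
\]
be the group of M\"obius transforms.

To compute $\#_sd$ and to decide whether it is attained are questions of Brezis and Mironescu \cite[Open Problems 23 and 24]{BM}. For $s=\frac12$ Fourier series give $\#_{\frac12}d=4\pi^2|d|$, see \cite{BMRS}. Martino, Mazowiecka and Schikorra \cite{MMSa} proved that $\mathcal M$ is the set of degree one minimizers when $s$ is close to $\frac12$. They also discovered that $\id$ is \emph{not} minimizing for $s<\frac18$: the second variation is then negative on the phase perturbation $\cos(3\theta)$. In the sequel \cite{MMSb} they showed that, for $s\in[\frac14,1)$ and in every degree, the minimizers are the Blaschke products and their conjugates. To our knowledge even local minimality of $\id$ has remained open for $\frac18\le s<\frac14$.

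Our main result closes this gap.

\begin{theorem}\label{th:main}
Let $s\in[\frac18,1)$. If $u\in W^{s,\frac1s}(\S^1,\S^1)$ and $\deg u\neq0$, then
\[
E_s(u)\ge E_s(\id)=2^{\frac1s}\pi^{\frac32}\frac{\Gamma(\frac{1-s}{2s})}{\Gamma(\frac1{2s})},
\]
with equality if and only if $u\in\mathcal M$ or $\overline u\in\mathcal M$. Hence, in view of \cite[Theorem 1.1]{MMSa},
\[
\#_s1=E_s(\id)\quad\Longleftrightarrow\quad s\ge\tfrac18 .
\]
\end{theorem}

The method of \cite{MMSb} expands $E_s(u)$ in the quadratic energies $E_{\frac12}(u^k)$. It uses that all coefficients with $k\ge2$ have the same sign, which fails for $s<\frac14$. For example,
\[
E_{\frac18}(u)=56E_{\frac12}(u)-28E_{\frac12}(u^2)+8E_{\frac12}(u^3)-E_{\frac12}(u^4).
\]
We argue differently, and treat the endpoint first. There we prove a sharp inequality in which the degree does not appear.

\begin{theorem}[The endpoint]\label{th:endpoint}
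If $u\colon\S^1\to\S^1$ is measurable and $\int_{\S^1}u=0$, then
\[
E_{\frac18}(u)\ge80\pi^2=E_{\frac18}(\id).
\]
Equality holds only for $u(x)=cx$ and $u(x)=c\overline x$ with $|c|=1$.
\end{theorem}

All larger $s$ are then reached by averaging over M\"obius transforms of the \emph{target}.

\begin{theorem}[Monotonicity in $s$]\label{th:mono}
Let $0<s<t<1$. There is a probability measure $\omega$ on $\D$ such that every measurable $u\colon\S^1\to\S^1$ satisfies
\[
\frac{E_t(u)}{E_t(\id)}\ge\int_\D\frac{E_s(m_b\circ u)}{E_s(\id)}\dd\omega(b).
\]
In particular, $s\mapsto\#_sd/E_s(\id)$ is nondecreasing for every $d\in\Z$.
\end{theorem}

These results have two consequences for higher degrees.

\begin{corollary}\label{co:higher}\leavevmode
\begin{enumerate}
\item The infimum $\#_s2$ is attained for every $s\in[\frac18,1)$.
\item For each $d\ne0$ there is $s_d\in[\frac18,\frac14]$ such that $z^d$ is a minimizer of degree $d$ for $s>s_d$, and is not one for $s<s_d$.
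\end{enumerate}
\end{corollary}

\begin{proof}
For $d\ge1$ we have $\sum_{\zeta^d=1}|x-\zeta y|^{-2}=d^2|x^d-y^d|^{-2}$. Thus $E_s(v(z^d))=|d|E_s(v)$ for every map $v$ and every $d\neq0$.

(1) The energy identity \cite[Theorem 3.2]{MS} provides nonzero integers $d_1,\dots,d_k$ such that $\sum d_i=2$, $\sum\#_sd_i=\#_s2$, and each $\#_sd_i$ is attained. If $k=1$ we are done. Otherwise Theorem~\ref{th:main} gives $\#_s2\ge2E_s(\id)=E_s(z^2)$, so $z^2$ is a minimizer.

(2) The quotient $\#_sd/E_s(\id)$ is nondecreasing in $s$ and at most $|d|$. It equals $|d|$ for $s\ge\frac14$ by \cite{MMSb}. For $s<\frac18$ it is at most $|d|\,\#_s1/E_s(\id)<|d|$ by \cite{MMSa}.
\end{proof}

Theorem~\ref{th:main} says that $s_{\pm1}=\frac18$. We expect that $s_d=\frac18$ for all $d\neq0$, but we do not prove this for $|d|\ge2$.

\medskip
\noindent{\bf Outline.}
Section~\ref{s:prelim} recalls how a map of nonzero degree is normalized to have mean zero. This is Hersch's balancing trick \cite{Hersch}. In Section~\ref{s:mono} we prove Theorem~\ref{th:mono} with an infinite product of resolvents of the hyperbolic Laplacian, a device familiar from Berezin's work on quantization \cite{Berezin}.

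The remaining sections concern $s=\frac18$. Since the second variation vanishes on the third Fourier mode, the estimates have to be exact at second order and still gain at fourth order. In Section~\ref{s:reduction} we bound the energy from below by an expression in finitely many Fourier coefficients of $u$, $u^2$ and $u^3$. In Section~\ref{s:third} we control its main negative term, using the layer cake formula and the bathtub principle \cite[Chapter 1]{LL}. Section~\ref{s:proof} concludes the proofs. No existence or regularity theory for minimizers is needed, and all numerical inequalities can be checked by hand.

\section{Preliminaries}\label{s:prelim}

We write $\av{\cdot}$ for the mean value over $\S^1$ or over $\S^1\times\S^1$, and $\widehat u(k)\coloneqq\av{u\,\overline x^k}$. For $A\subset\S^1$ we let $|A|\coloneqq\av{\mathbf 1_A}$. The energy $E_s$ is unchanged by M\"obius transforms of the domain and by rotations and reflections of the target. For this and for the value of $E_s(\id)$ see \cite[Section 2]{MMSa}.

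\begin{lemma}[Balancing]\label{la:balance}
If $u\in W^{s,\frac1s}(\S^1,\S^1)$ and $\deg u\ne0$, then $\av{u\circ m_b}=0$ for some $b\in\D$.
\end{lemma}

\begin{proof}
Let $U$ be the harmonic extension of $u$, so that $\av{u\circ m_b}=U(b)$. As $u\in\mathrm{VMO}$, for $r$ close to $1$ the function $U$ does not vanish on $\{|z|=r\}$ and has winding number $\deg u$ there \cite{BN95,BN96}. Hence $U$ has a zero.
\end{proof}

Let $u\colon\S^1\to\S^1$ be measurable with $\av u=0$. On $\S^1\times\S^1$ we define
\[
X\coloneqq\Re(x\overline y),\qquad Y\coloneqq\Re\big(u(x)\overline{u(y)}\big),\qquad D\coloneqq Y-X .
\]
Then
\begin{equation}\label{eq:T}
E_{\frac18}(u)=80\pi^2+32\pi^2\,T,\qquad\text{where}\quad T\coloneqq\Big\langle\frac{(1-Y)^4}{1-X}\Big\rangle-\frac52 .
\end{equation}
We will compare $T$ with the following five quantities:
\begin{gather*}
H\coloneqq1-|\widehat u(1)|^2-|\widehat u(-1)|^2,\qquad P\coloneqq|\widehat u(2)|^2+|\widehat u(-2)|^2,\\
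F\coloneqq|\av{u^2}|^2,\qquad Q\coloneqq|\widehat{u^2}(1)|^2+|\widehat{u^2}(-1)|^2,\qquad G\coloneqq|\av{u^3}|^2 .
\end{gather*}
By Parseval's identity, $0\le P\le H\le1$.

\begin{lemma}\label{la:moments}
If $\av u=0$, then
\begin{gather*}
\av D=0,\qquad\av{XD}=-\frac H2,\qquad\av{X^2D}=\frac P4,\\
\av{D^2}=H+\frac F2,\qquad\av{XD^2}=\frac Q4-\frac P2,\qquad\av{D^3}=\frac{G-3Q+3P}4 .
\end{gather*}
\end{lemma}

\begin{proof}
For integers $j,k\geq 0$ we have
\[
\Big\langle\Re(x^k\overline y^k)\,\Re\big(u(x)^j\overline{u(y)}^j\big)\Big\rangle=\frac12\big(|\widehat{u^j}(k)|^2+|\widehat{u^j}(-k)|^2\big).
\]
The formulas for $\cos^2$ and $\cos^3$ therefore give
\begin{gather*}
\av Y=0,\qquad\av{XY}=\frac{1-H}2,\qquad\av{X^2Y}=\frac P4,\\
\av{Y^2}=\frac{1+F}2,\qquad\av{XY^2}=\frac Q4,\qquad\av{Y^3}=\frac G4 .
\end{gather*}
Now expand the powers of $D$, using $\av X=\av{X^3}=0$ and $\av{X^2}=\frac12$.
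\end{proof}

\section{Monotonicity in \texorpdfstring{$s$}{s}: Proof of Theorem~\ref{th:mono}}\label{s:mono}

We equip $\D$ with the hyperbolic metric of curvature $-1$ and denote its Laplacian by $\Delta$. This manifold is stochastically complete, see e.g.\ \cite{Grigoryan}. Thus the heat semigroup $e^{\tau\Delta}$ acts by probability kernels. Moreover, if $\lambda>0$ and $f,f_1$ are smooth and bounded with $(\lambda-\Delta)f=\lambda f_1$, then $f=\int_0^\infty\lambda e^{-\lambda\tau}e^{\tau\Delta}f_1\dd\tau$. For $p>1$ we put
\[
\lambda_p\coloneqq p(p-1),\quad R_p\coloneqq\int_0^\infty\lambda_pe^{-\lambda_p\tau}e^{\tau\Delta}\dd\tau,\quad C_p\coloneqq2^{-p}E_{\frac1p}(\id)=\pi^{\frac32}\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)} .
\]

\begin{lemma}\label{la:resolvent}
Fix distinct $\xi,\zeta\in\S^1$ and set
\[
\rho(b)\coloneqq\tfrac12|m_b(\xi)-m_b(\zeta)|,\qquad f_p\coloneqq\rho^p/C_p .
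\]
Then $f_p=R_pf_{p+2}$ for every $p>1$.
\end{lemma}

\begin{proof}
By the formula for the angle of parallelism, $\rho(b)=1/\cosh r$, where $r$ is the signed distance from $b$ to the geodesic with endpoints $-\xi$ and $-\zeta$. On functions of $r$ we have $\Delta=\partial_r^2+\tanh r\,\partial_r$. Hence
\[
\Delta\rho^p=p(p-1)\rho^p-p^2\rho^{p+2}.
\]
Since $C_{p+2}=\frac{p-1}pC_p$, this is the equation $(\lambda_p-\Delta)f_p=\lambda_pf_{p+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mono}]
Let $q\coloneqq\frac1t<p\coloneqq\frac1s$. For $j\ge0$ the resolvent identity gives
\[
R_{q+2j}=S_jR_{p+2j},\qquad S_j\coloneqq\vartheta_jI+(1-\vartheta_j)R_{q+2j},\qquad\vartheta_j\coloneqq\frac{\lambda_{q+2j}}{\lambda_{p+2j}}\in(0,1).
\]
All these operators commute and preserve positivity. As $\rho\le1$, we have $C_{q+2k}f_{q+2k}\ge C_{p+2k}f_{p+2k}$. Iterating Lemma~\ref{la:resolvent}, we obtain for every $k\geq1$
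\begin{equation}\label{eq:iterate}
f_q=\Big(\prod_{j<k}R_{q+2j}\Big)f_{q+2k}\ge\frac{C_{p+2k}}{C_{q+2k}}\Big(\prod_{j<k}S_jR_{p+2j}\Big)f_{p+2k}=\frac{C_{p+2k}}{C_{q+2k}}\Big(\prod_{j<k}S_j\Big)f_p .
\end{equation}

Take independent random variables $\sigma_j$, where $\sigma_j$ is zero with probability $\vartheta_j$ and is otherwise exponential with mean $1/\lambda_{q+2j}$. Then
\[
\prod_{j<k}S_j=\mathbb E\,e^{(\sigma_0+\dots+\sigma_{k-1})\Delta}.
\]
Since $\sum_j1/\lambda_{q+2j}<\infty$, the sum $\sigma\coloneqq\sum_j\sigma_j$ is almost surely finite. The function $\tau\mapsto(e^{\tau\Delta}f_p)(0)$ is bounded and continuous on $[0,\infty)$, and $C_{p+2k}/C_{q+2k}\to1$ by Stirling's formula. Letting $k\to\infty$ in \eqref{eq:iterate}, we find
\[
f_q(0)\ge\mathbb E\,(e^{\sigma\Delta}f_p)(0)=\int_\D f_p\dd\omega .
\]
Here $\omega$ is the heat kernel measure based at $0$, averaged over the law of $\sigma$. It is a probability measure that does not depend on $\xi$ and $\zeta$. We have shown that
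\[
\frac{|\xi-\zeta|^q}{E_t(\id)}\ge\int_\D\frac{|m_b(\xi)-m_b(\zeta)|^p}{E_s(\id)}\dd\omega(b)\qquad\text{for all }\xi,\zeta\in\S^1 .
\]
Put $\xi=u(x)$, $\zeta=u(y)$ and integrate against $|x-y|^{-2}\dd x\dd y$. This gives the asserted inequality. Finally, if $u\in W^{t,\frac1t}(\S^1,\S^1)$, then $m_b\circ u$ lies in $W^{s,\frac1s}(\S^1,\S^1)$ and has the same degree as $u$. The monotonicity follows.
\end{proof}

\section{Reduction to finitely many Fourier coefficients}\label{s:reduction}

In this section $u\colon\S^1\to\S^1$ is measurable with $\av u=0$, and
\begin{equation}\label{eq:T0}
T_0\coloneqq2H-P+3F+\tfrac32Q-G .
\end{equation}

\begin{lemma}\label{la:master}
If $T\le0$, then
\begin{equation}\label{eq:master}
T_0-HP+\tfrac{15}4H^2+\tfrac34H^3\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $A\coloneqq1-X$. Since $1-Y=A-D$, we have
\[
\frac{(1-Y)^4}{A}=A^3-4A^2D+6AD^2-4D^3+\frac{D^4}A .
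\]
As $\av{A^3}=\frac52$, Lemma~\ref{la:moments} gives the identity
\[
T=T_0+\av{D^4/A}.
\]
To estimate the remainder, let $w\coloneqq1+\frac65X+\frac45D$. By Lemma~\ref{la:moments} and \eqref{eq:T0},
\begin{align*}
\av{wD^2}&=H+\tfrac12F-\tfrac3{10}Q+\tfrac15G=\tfrac75H-\tfrac15P+\tfrac{11}{10}F-\tfrac15T_0,\\
\av{Aw^2}&=\tfrac1{25}\big(13+12H-4P+8F-4Q\big).
\end{align*}
Expanding $(D^2-\frac52HAw)^2\ge0$ yields $D^4/A\ge5HwD^2-\frac{25}4H^2Aw^2$. Therefore
\[
T\ge(1-H)(T_0-HP)+\tfrac{15}4H^2-3H^3+\big(\tfrac{11}2H-2H^2\big)F+H^2Q .
\]
The last two terms are nonnegative, and
\[
\tfrac{15}4H^2-3H^3=(1-H)\big(\tfrac{15}4H^2+\tfrac34H^3\big)+\tfrac34H^4 .
\]
So $T\le0$ forces $H<1$, and we may divide by $1-H$.
\end{proof}

Conjugating or rotating $u$ changes none of the quantities above. We may and do assume that
\begin{equation}\label{eq:normal}
\alpha\coloneqq\widehat u(1)\ge|\beta|,\qquad\text{where }\beta\coloneqq\widehat u(-1).
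\end{equation}
The next lemma gives a first bound for the distance to the identity.

\begin{lemma}\label{la:apriori}
If $T\le0$, then $\alpha>0.78$.
\end{lemma}

\begin{proof}
Write $u=\alpha x+\beta\overline x+u_1$, so that $\av{|u_1|^2}=H$. Multiplying by $u^2$ and taking the mean, we get $\sqrt G\le\sqrt{(1-H)Q}+\sqrt H$. The Cauchy--Schwarz inequality, with the weights $\frac23(1-H)+\frac13(1+2H)=1$, now gives
\[
G-\tfrac32Q\le\frac{3H}{1+2H}\le\tfrac16+\tfrac43H .
\]
Combining this with \eqref{eq:master} and $P\le H$, we find $H+\frac{11}4H^2+3F\le\frac16+\frac43H$. Equivalently,
\[
3F+\tfrac{11}4\big(H-\tfrac2{33}\big)^2\le\tfrac{35}{198}.
\]
It follows that $H<0.315$ and that
\[
\sqrt F+H\le\tfrac2{33}+\sqrt{\tfrac{35}{198}\big(\tfrac13+\tfrac4{11}\big)}<0.412 .
\]
Since $\av{u^2}=2\alpha\beta+\av{u_1^2}$, we obtain $2\alpha|\beta|<0.412$. Together with $\alpha^2+|\beta|^2=1-H$ and \eqref{eq:normal}, this yields
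\[
2\alpha^2=1-H+\sqrt{(1-H)^2-4\alpha^2|\beta|^2}>0.685+\sqrt{0.685^2-0.412^2}>1.23 .\qedhere
\]
\end{proof}

We now express $T_0$ through $g\coloneqq\overline x\,u$. Set
\begin{equation}\label{eq:defs}
\begin{gathered}
L\coloneqq|g-1|^2,\qquad K(g)\coloneqq3g^3-3g^2+g-1=(g-1)(3g^2+1),\\
n\coloneqq\av L,\qquad\eta\coloneqq\av{xL},\qquad\kappa\coloneqq\av{x^2(g-1)^2},\qquad M\coloneqq\av{x^3K(g)} .
\end{gathered}
\end{equation}
Clearly $|\eta|\le n$ and $|\kappa|\le n$. Since $\av g=\alpha$, we have
\[
n=2-2\alpha,\qquad N\coloneqq1-\alpha^2=n-\tfrac14n^2,\qquad H=N-|\beta|^2 .
\]
Let $\mu_j\coloneqq\av{x^3g^j}$. Then
\[
\mu_1=\widehat u(-2),\quad\mu_2=\widehat{u^2}(-1),\quad\mu_3=\av{u^3},\quad\kappa=\av{u^2}-2\beta,\quad\eta=-\overline{\widehat u(2)} ,
\]
where the last identity uses $\av u=0$. In particular $P=|\mu_1|^2+|\eta|^2$.

\begin{lemma}\label{la:T0}
For $0\le c<10$ we have
\[
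T_0-c|\beta|^2\ge2N-\tfrac14|M|^2-\tfrac3{10}n^2-|\eta|^2-\frac{6+3c}{10-c}|\kappa|^2 .
\]
\end{lemma}

\begin{proof}
Since $Q\ge|\mu_2|^2$,
\[
T_0-c|\beta|^2\ge2N-\big(|\mu_3|^2+|\mu_1|^2-\tfrac32|\mu_2|^2\big)-|\eta|^2+3|2\beta+\kappa|^2-(2+c)|\beta|^2 .
\]
The minimum over $\beta\in\C$ of the sum of the last two terms is $-\frac{6+3c}{10-c}|\kappa|^2$. Moreover $M=3\mu_3-3\mu_2+\mu_1$, and comparing coefficients shows that
\[
|\mu_3|^2+|\mu_1|^2-\tfrac32|\mu_2|^2=\tfrac14|M|^2+\tfrac3{10}|\mu_2-2\mu_1|^2-\tfrac54\big|\mu_3-\tfrac95\mu_2+\tfrac35\mu_1\big|^2 .
\]
It remains to note that $|\mu_2-2\mu_1|=|\av{x^3(g-1)^2}|\le n$.
\end{proof}

\section{Estimates for the third Fourier mode}\label{s:third}

Throughout this section $g\colon\S^1\to\S^1$ is an arbitrary measurable map, and we use the notation \eqref{eq:defs}. We begin with a bound for $M$ that is useful when $n$ is not small.

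\begin{lemma}\label{la:large}
We have $|M|\le0.825+1.6\,n$.
\end{lemma}

\begin{proof}
As $\av{x^3}=0$, we have $|M|\le\av{|K(g)+\frac45|}$. For $|g|=1$,
\[
|K(g)+1|^2=1+3L^2,\qquad\Re\big(K(g)+1\big)=1-8L+\tfrac{15}2L^2-\tfrac32L^3 .
\]
Hence $|K(g)+\frac45|^2=0.64+3.2L+0.6L^3$, and
\[
(0.825+1.6L)^2-|K(g)+\tfrac45|^2\ge0.04-0.56L+2.56L^2-0.6L^3 .
\]
For $L\in[0,1]$ the right-hand side is at least $(0.2-1.4L)^2$. For $L\in[1,4]$ it is positive, because the concave function $-0.56+2.56L-0.6L^2$ is positive at $L=1$ and at $L=4$.
\end{proof}

For small $n$ we need an estimate whose leading term is sharp. It must also absorb
\[
\delta\coloneqq\max\Big\{|\eta|,\ \tfrac2{\sqrt5}|\kappa|\Big\}\le n ,
\]
which vanishes when $g$ is invariant under rotation of the domain by $\frac{2\pi}3$.

\begin{lemma}\label{la:layer}
Let $h(z)\coloneqq z+\frac7{16}z^3+\frac{23}{16}z^5$. Let $\Lambda>0$ and $\theta\ge0$ satisfy $(1-\theta)\Lambda\ge4$, and set $(\Lambda_1,\Lambda_2,\Lambda_3)\coloneqq((1-\theta)\Lambda,\Lambda,(1+\theta)\Lambda)$. Then
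\[
|M|+\theta\Lambda\delta\le\Lambda n+\frac13\sum_{i=1}^3h\Big(\frac2{\Lambda_i}\Big).
\]
\end{lemma}

\begin{proof}
\underline{Step 1: Truncation.}
We have $|K(g)|^2=L(16-12L+3L^2)$, so $|K(g)|\le4L$ whenever $\frac45\le L\le4$. Replace $g$ by $1$ on the set $\{L>\frac45\}$. This lowers $n$ by $\tau\coloneqq\av{L\mathbf 1_{\{L>4/5\}}}$. It changes $|M|$ by at most $4\tau$ and $\delta$ by at most $\tau$. Since $4+\theta\Lambda\le\Lambda$, it suffices to prove the lemma for the modified map. Thus we assume
\[
g=e^{\ii a},\qquad|a|\le t_0\coloneqq\arccos\tfrac35 .
\]

\underline{Step 2: Level sets.}
Let $A\subset\S^1$ be measurable. For $i=1,2,3$ let $A^i$ be the set of points of $\S^1$ that have at least $i$ cube roots in $A$, and put $\nu_i\coloneqq|A^i|$. Then
\begin{equation}\label{eq:sets}
|A|=\frac13\sum_i\nu_i,\qquad|\av{x^3\mathbf 1_A}|\le\frac1{3\pi}\sum_i\sin(\pi\nu_i),\qquad|\av{x^j\mathbf 1_A}|\le\frac{\nu_1-\nu_3}3\quad(j=1,2).
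\end{equation}
The first relation is the change of variables $x\mapsto x^3$. For the second, note that $\av{x^3\mathbf 1_A}=\frac13\sum_i\av{x\mathbf 1_{A^i}}$, and that arcs maximize $|\av{x\mathbf 1_B}|$ among sets $B$ of given measure. For the third, note that the sum of $x^j$ over one or two of the cube roots of a point has modulus one, while the sum over all three is zero.

We apply this to $A_t\coloneqq\{a>t\}$ for $t>0$ and to $A_t\coloneqq\{a<t\}$ for $t<0$, and call the resulting numbers $\nu_i(t)$. For $\phi\in C^1(\R,\C)$ with $\phi(0)=0$ the layer cake formula reads
\[
\av{x^j\phi(a)}=\int_{-t_0}^{t_0}\operatorname{sgn}(t)\,\phi'(t)\,\av{x^j\mathbf 1_{A_t}}\dd t .
\]
For $|t|\le t_0$ the relevant derivatives satisfy
\begin{gather*}
\Big|\frac{\mathrm d}{\mathrm dt}K(e^{\ii t})\Big|=|3e^{\ii t}-1|^2=10-6\cos t\eqqcolon k(t),\qquad\frac{\mathrm d}{\mathrm dt}|e^{\ii t}-1|^2=2\sin t,\\
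\Big|\frac{\mathrm d}{\mathrm dt}(e^{\ii t}-1)^2\Big|=\frac{2|\sin t|}{\cos(t/2)}\le\sqrt5\,|\sin t| .
\end{gather*}
With all integrals taken over $(-t_0,t_0)$, we deduce from \eqref{eq:sets} that
\[
n=\frac23\sum_i\int|\sin t|\,\nu_i\dd t,\quad\delta\le\frac23\int|\sin t|(\nu_1-\nu_3)\dd t,\quad|M|\le\frac1{3\pi}\sum_i\int k\sin(\pi\nu_i)\dd t .
\]
For $y\ge0$ let $\Phi(y)\coloneqq\max_{0\le\varphi\le\pi}(\sin\varphi-y\varphi)$, and put $v(t)\coloneqq8|\sin t|/k(t)$. Then
\begin{equation}\label{eq:h0}
|M|+\theta\Lambda\delta-\Lambda n\le\frac13\sum_ih_0(\Lambda_i),\qquad h_0(\ell)\coloneqq\frac2\pi\int_0^{t_0}k(t)\,\Phi\Big(\frac{\ell\,v(t)}4\Big)\dd t .
\end{equation}

\underline{Step 3: The bound $h_0(\ell)\le h(2/\ell)$ for $\ell\ge4$.}
On $[0,t_0]$ the function $v$ increases from $0$ to $1$. With $w\coloneqq\sqrt{1-v^2}=(10\cos t-6)/k$ we have $v'=8w/k$ and $5+3w=32/k$. The weighted arithmetic-geometric mean inequality gives $5+3w\ge8w^{3/8}$. Hence
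\[
k\dd t=\frac{128\dd v}{w(5+3w)^2}\le\frac{2\dd v}{(1-v^2)^{7/8}}\le2\Big(1+\frac78\,\frac{v^2}{1-v^2}\Big)\dd v .
\]
Next, $\Phi(y)=\sqrt{1-y^2}-y\arccos y$ for $y\le1$, and $\Phi(y)=0$ for $y\ge1$. The substitution $y=\cos\varphi$ gives
\[
\int_0^1\Phi\dd y=\frac\pi8,\qquad\int_0^1y^2\Phi\dd y=\frac\pi{64},\qquad\int_0^1\frac{\Phi}{1-y^2}\dd y=\frac\pi2(1-\log2).
\]
Put $z\coloneqq2/\ell\le\frac12$ and $v=2zy$. For $0\le y<1$,
\[
\frac{v^2}{1-v^2}\le4z^2y^2+16z^4\frac{y^4}{1-y^2},\qquad\frac{y^4}{1-y^2}=\frac1{1-y^2}-1-y^2 .
\]
Therefore
\[
h_0(\ell)\le\frac{8z}\pi\int_0^1\Big(1+\frac72z^2y^2+14z^4\frac{y^4}{1-y^2}\Big)\Phi\dd y=z+\frac7{16}z^3+14\Big(\frac{23}8-4\log2\Big)z^5 .
\]
The last coefficient is less than $1.434<\frac{23}{16}$. In view of \eqref{eq:h0} the proof is complete.
\end{proof}

\begin{lemma}\label{la:small}
If $0<n\le0.14$, then
\[
\tfrac14|M|^2+2.42\,\delta^2\le2n+2.2\,n^2+0.605\,n^3 .
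\]
\end{lemma}

\begin{proof}
Set
\[
r\coloneqq2n\le0.28,\qquad\eps\coloneqq\sqrt r,\qquad z\coloneqq\frac\eps{1+r},\qquad\Lambda\coloneqq\frac2z,\qquad\theta\coloneqq\frac\delta{3r}\le\frac16 .
\]
Then $z^2\le0.171$, so $\Lambda>4.8$ and Lemma~\ref{la:layer} applies.

The function $\theta^{-2}((1-\theta)^{-j}+(1+\theta)^{-j}-2)$ is a power series with nonnegative coefficients. Evaluating it at $\theta=\frac16$, we get
\[
\tfrac13\big((1-\theta)^{-j}+1+(1+\theta)^{-j}\big)\le1+c_j\theta^2,\qquad(c_1,c_3,c_5)=(0.69,\,4.3,\,11.5).
\]
Since $c_1+\frac7{16}c_3z^2+\frac{23}{16}c_5z^4\le1.5$ and $z\le\eps$, it follows that
\[
\frac13\sum_ih(2/\Lambda_i)\le h(z)+1.5\,\eps\theta^2 .
\]
Furthermore $\theta\Lambda\delta=6(1+r)\eps\theta^2$, and
\[
\Lambda n+h(z)=\eps\big(2+r\,\psi(r)\big),\qquad\psi(r)\coloneqq\frac r{1+r}+\frac{7}{16(1+r)^3}+\frac{23\,r}{16(1+r)^5}.
\]
We have $\psi(r)\le0.55$, because for $r\le0.28$
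\begin{align*}
(1+r)^5\big(0.55-\psi(r)\big)&=0.1125-0.5625r+1.0625r^2-0.5r^3-1.25r^4-0.45r^5\\
&\ge0.1125-0.5625r+0.81r^2 ,
\end{align*}
and this quadratic has negative discriminant. Lemma~\ref{la:layer} thus yields
\[
|M|\le M_0-M_1,\qquad M_0\coloneqq\eps(2+0.55r),\qquad M_1\coloneqq(4.5+6r)\eps\theta^2 .
\]
As $\theta^2\le\frac1{36}$, we have $2M_0-M_1\ge\eps(3.875+0.93r)$. Consequently
\[
M_0^2-|M|^2\ge M_1(2M_0-M_1)\ge(17.4+27.4r)\,r\theta^2\ge87.12\,r^2\theta^2=4\cdot2.42\,\delta^2 ,
\]
where we used $r\le0.28$ once more. Finally, $\frac14M_0^2=2n+2.2n^2+0.605n^3$.
\end{proof}

\section{Minimality of the identity: Proof of Theorem~\ref{th:endpoint} and Theorem~\ref{th:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:endpoint}]
Assume that $\av u=0$ and $E_{\frac18}(u)\le80\pi^2$. By \eqref{eq:T} this means $T\le0$. We normalize $u$ as in \eqref{eq:normal} and use the notation of Section~\ref{s:reduction}. It suffices to show that $n=0$, for then $u=\id$. By Lemma~\ref{la:apriori} we have $n<0.44$, so there are two cases to exclude.

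\medskip
\underline{Case 1: $0.14\le n\le0.44$.}
Here $0.135\le N\le0.392$. From \eqref{eq:master} and $P\le H$ we get
\[
0\ge T_0+\tfrac{11}4H^2\ge T_0-\tfrac{11}2N|\beta|^2+\tfrac{11}4N^2 .
\]
We apply Lemma~\ref{la:T0} with $c=\frac{11}2N$. The coefficient of $|\kappa|^2$ satisfies
\[
\frac{6+16.5N}{10-5.5N}\le0.52+2.75N\le0.52+2.75n .
\]
Indeed, the left-hand side is convex in $N$, and the first inequality holds at $N=0.135$ and at $N=0.392$. Using $|\eta|,|\kappa|\le n$ and Lemma~\ref{la:large}, we arrive at
\begin{align*}
0&\ge2N+\tfrac{11}4N^2-\tfrac14(0.825+1.6n)^2-(1.82+2.75n)\,n^2\\
&\ge-0.1702+1.34\,n-0.21\,n^2-4.125\,n^3 .
\end{align*}
The last polynomial is concave for $n\geq 0$. It exceeds $0.0019$ at $n=0.14$ and $0.027$ at $n=0.44$, so it is positive in between. This is a contradiction.

\medskip
\underline{Case 2: $0<n\le0.14$.}
Here $N\le0.1351$. We first estimate $\mu_1=\av{x^3g}$. Let $\eps\coloneqq\sqrt{2n}<1$. For a suitable $\zeta\in\S^1$,
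\[
\alpha+\eps|\mu_1|=\Re\av{g\,(1+\eps\zeta x^3)}\le\av{|1+\eps x|}=\sum_{j\ge0}\binom{1/2}j^2\eps^{2j}\le1+\frac{\eps^2}4+\Big(\frac4\pi-\frac54\Big)\eps^4 ,
\]
because the series equals $\av{|1+x|}=\frac4\pi$ at $\eps=1$. Since $\alpha=1-\frac14\eps^2$, this gives $|\mu_1|\le\frac12\eps+0.024\,\eps^3$. Thus $|\mu_1|^2\le\frac12n+0.1\,n^2$, and
\begin{equation}\label{eq:HP}
HP\le N\big(\tfrac12n+0.1\,n^2\big)+N|\eta|^2 .
\end{equation}

The function $\Upsilon(H)\coloneqq\frac{15}4H^2+\frac34H^3$ is convex for $H\geq0$, and $\Upsilon'(N)\le1.055$. Hence
\[
\Upsilon(H)\ge\Upsilon(N)-1.055\,|\beta|^2 .
\]
We insert this and \eqref{eq:HP} into \eqref{eq:master}, and apply Lemma~\ref{la:T0} with $c=1.055$. Then $\frac{6+3c}{10-c}\le1.025$, and
\[
(1+N)|\eta|^2+1.025\,|\kappa|^2\le\big(1.1351+\tfrac54\cdot1.025\big)\delta^2\le2.42\,\delta^2 .
\]
Recalling that $N=n-\frac14n^2$, we obtain
\begin{align*}
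\tfrac14|M|^2+2.42\,\delta^2&\ge2N+\Upsilon(N)-N\big(\tfrac12n+0.1\,n^2\big)-0.3\,n^2\\
&\ge2n+2.45\,n^2-1.1\,n^3-0.31\,n^4\\
&\ge2n+2.45\,n^2-1.15\,n^3 .
\end{align*}
Comparison with Lemma~\ref{la:small} gives $0.25\le1.755\,n$. This is impossible, since $1.755\cdot0.14=0.2457$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $u\in\mathcal M$ or $\overline u\in\mathcal M$, then $E_s(u)=E_s(\id)$ by invariance. Now let $u$ be any map of finite energy with $\deg u\ne0$.

Suppose first that $s=\frac18$. By Lemma~\ref{la:balance} there is $b\in\D$ with $\av{u\circ m_b}=0$. Theorem~\ref{th:endpoint} gives
\[
E_{\frac18}(u)=E_{\frac18}(u\circ m_b)\ge E_{\frac18}(\id).
\]
In the case of equality $u\circ m_b$ is a rotation or a reflection, so $u$ or $\overline u$ belongs to $\mathcal M$.

Suppose next that $s>\frac18$. Each $m_b\circ u$ belongs to $W^{\frac18,8}(\S^1,\S^1)$ and has nonzero degree. By Theorem~\ref{th:mono} and the first case,
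\[
\frac{E_s(u)}{E_s(\id)}\ge\int_\D\frac{E_{\frac18}(m_b\circ u)}{E_{\frac18}(\id)}\dd\omega(b)\ge1 .
\]
If equality holds, then $E_{\frac18}(m_b\circ u)=E_{\frac18}(\id)$ for some $b\in\D$. So $m_b\circ u$ or its conjugate lies in $\mathcal M$, and the same is true of $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berezin}
F.~A. Berezin, General concept of quantization, \emph{Comm. Math. Phys.} 40 (1975), 153--174.

\bibitem{BMRS}
L.~Berlyand, P.~Mironescu, V.~Rybalko, and E.~Sandier, Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling, \emph{Comm. Partial Differential Equations} 39 (2014), 946--1005.

\bibitem{BM}
H.~Brezis and P.~Mironescu, \emph{Sobolev maps to the circle: from the perspective of analysis, geometry, and topology}, Birkh\"auser, 2021.

\bibitem{BN95}
H.~Brezis and L.~Nirenberg, Degree theory and BMO. I. Compact manifolds without boundaries, \emph{Selecta Math. (N.S.)} 1 (1995), 197--263.

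\bibitem{BN96}
H.~Brezis and L.~Nirenberg, Degree theory and BMO. II. Compact manifolds with boundaries, \emph{Selecta Math. (N.S.)} 2 (1996), 309--368.

\bibitem{Grigoryan}
A.~Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem{Hersch}
J.~Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris S\'er. A-B} 270 (1970), A1645--A1648.

\bibitem{LL}
E.~H. Lieb and M.~Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.

\bibitem{MMSa}
D.~Martino, K.~Mazowiecka, and A.~Schikorra, Minimizing and non-minimizing degree one $W^{s,1/s}$-harmonic maps between spheres, arXiv:2606.15644, 2026.

\bibitem{MMSb}
D.~Martino, K.~Mazowiecka, and A.~Schikorra, On minimizing $W^{s,1/s}$-maps between circles, arXiv:2606.15713, 2026.

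\bibitem{MS}
K.~Mazowiecka and A.~Schikorra, $s$-stability for $W^{s,n/s}$-harmonic maps in homotopy groups, arXiv:2308.14620, 2023.

\end{thebibliography}

\end{document}
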